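\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\dive}{div}
\newcommand{\T}{\mathbb{T}^n}
\newcommand{\Dt}{\mathcal{D}_t}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title[A short proof of the high friction limit for Korteweg models]{A short proof of the high friction limit for Euler--Korteweg and Navier--Stokes--Korteweg models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The purpose of this note is to give a short, self-contained proof of the theorem of Cianfarani Carnevale and Lattanzio on the high friction limit of Korteweg fluids with power law capillarity. The class of weak solutions, the distance and the rates are unchanged. All the capillary terms come from one linear operator, which depends on the density. We use its symmetry at the density of the weak solution, and the fact that it is Lipschitz in the distance given by the relative entropy. This replaces the term by term computation of the entropy production, and viscosity is then included by completing a square. A closing remark removes the condition $\gamma\geq s+2$ between the exponents of pressure and capillarity.
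\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
This note concerns the behavior, for large friction $\xi>0$, of the capillary fluid model
\begin{equation}\label{ek}
\left\{\begin{aligned}
&\partial_t\rho+\dive m=0\\
&\partial_t m+\dive\Big(\frac{m\otimes m}{\rho}\Big)+\nabla p(\rho)
=2\nu\dive(\mu_L(\rho)Du)+\nu\nabla(\lambda_L(\rho)\dive u)\\
&\qquad\qquad\qquad+\rho\nabla\Big(k(\rho)\Delta\rho+\frac12k'(\rho)|\nabla\rho|^2\Big)-\xi m
\end{aligned}\right.
\end{equation}
on the torus $\T$. The unknowns are the density $\rho\geq0$ and the momentum $m=\rho u$, and $Du$ is the symmetrized gradient of $u$. This is the Euler--Korteweg system if $\nu=0$ and the Navier--Stokes--Korteweg system if $\nu>0$. The Lam\'e coefficients are subject to
\begin{equation}\label{lame}
\mu_L(\rho)\geq0,\qquad \frac2n\mu_L(\rho)+\lambda_L(\rho)\geq0,
\end{equation}
while pressure, internal energy and capillarity are the power laws
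\begin{equation}\label{laws}
p(\rho)=\rho^\gamma,\qquad h(\rho)=\frac{\rho^\gamma}{\gamma-1},\qquad k(\rho)=\frac{(s+3)^2}{4}\rho^s,\qquad \gamma>1,\quad s\geq-1.
\end{equation}
In particular $p=\rho h'-h$ and $p'=\rho h''$. Except in Remark \ref{rem:range}, we also assume $\gamma\geq s+2$.

With $\xi=1/\epsilon$ and on a slow time scale, the formal limit of \eqref{ek} as $\epsilon\to0$ is the gradient flow
\begin{equation}\label{gf}
\partial_t\bar\rho=\dive\Big(\bar\rho\,\nabla\Big(h'(\bar\rho)-k(\bar\rho)\Delta\bar\rho-\frac12k'(\bar\rho)|\nabla\bar\rho|^2\Big)\Big).
\end{equation}
Lattanzio and Tzavaras \cite{LT} adapted the relative entropy method of Dafermos and DiPerna \cite{Daf,DiP} to diffusive limits of this type. Building on \cite{GLT}, they justified \eqref{gf} for constant $k$ in \cite{LT2}; see \cite{GT} for non-monotone pressures.

Variable capillarities are treated by means of the \emph{drift velocity} $v$, defined by
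\[
J=\rho v=\nabla\mu(\rho),\qquad \mu(\rho)=\rho^{1+b},\qquad b=\frac{s+1}{2}\geq0,
\]
so that $\mu'(\rho)^2=\rho k(\rho)$. Bresch, Couderc, Noble and Vila \cite{BCNV} observed that adding the equation for $J$ to \eqref{ek} gives a system whose capillary part is skew-symmetric. For that system Bresch, Gisclon and Lacroix-Violet \cite{BGL} introduced the relative entropy
\begin{equation}\label{Psi}
\Psi(t)=\int_{\T}\Big(\frac12\rho|u-\bar u|^2+\frac12\rho|v-\bar v|^2+h(\rho|\bar\rho)\Big)dx,
\end{equation}
where $f(\rho|\bar\rho)=f(\rho)-f(\bar\rho)-f'(\bar\rho)(\rho-\bar\rho)$. Cianfarani Carnevale and Lattanzio \cite[Theorems 4.2 and 5.3]{CL} used it to compare a finite energy weak solution with a smooth positive solution of \eqref{gf}, and proved
\[
\Psi(t)\leq C\big(\Psi(0)+\epsilon^4+\nu\epsilon\big).
\]
This is the result that we prove again here.

The argument of \cite{CL} recasts $\bar\rho$ as a solution of a forced Euler--Korteweg system, derives its energy balance, and subtracts the two weak formulations. The capillary stresses of both solutions are then expanded and regrouped. The resulting terms are estimated one at a time, with the help of \cite[Lemma 35]{BGL}. The later extension \cite{CG} to non-monotone pressures relies on the same computation and the same lemma.

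Our proof keeps the functional $\Psi$ and Gronwall's lemma, but needs neither the forced system, nor its energy balance, nor the regrouping. The capillary terms in the equations for $m$ and $J$ are given by a single linear operator $A$, which is symmetric in $L^2(\rho\,dx)$ even for the rough density $\rho$. One use of this symmetry puts a factor $u-\bar u$ or $v-\bar v$ in front of each of them. The limit equations then turn $A$ into $A-\bar A$, where $\bar A$ is the operator attached to $\bar\rho$. A single Lipschitz bound on $A-\bar A$ concludes the proof, and no cancellation between capillary and convective terms has to be found.

Several ingredients are borrowed. The symmetry of $A$ is the skew-symmetry of \cite{BCNV}; in \cite{CL} it is used with the weights $\mu(\bar\rho)$ and $\mu(\rho)-\mu(\bar\rho)$. Testing only the weak solution against smooth fields is the approach of \cite{FJN,BGL}. The treatment of the pressure and the absorption of errors by friction are those of \cite{LT,LT2}. The inequality \eqref{pointwise} below is \cite[Lemma 35]{BGL}, which we derive by homogeneity. No result of these papers is assumed.

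The note is organized as follows. Section \ref{sec:formal} introduces the operator $A$, the scaling and the limit equations. The relative entropy inequality is derived in Section \ref{sec:relen} and the stability theorem for $\nu=0$ in Section \ref{sec:stab}. Section \ref{sec:NSK} deals with $\nu>0$, and ends by showing that $\gamma\geq s+2$ can be dropped.

\section{Diffusive scaling and formal limit for the Euler--Korteweg model}\label{sec:formal}
Let $\rho\geq0$ be a density with $\mu(\rho)\in W^{1,1}(\T)$ and $\nabla\mu(\rho)=\rho v$. For a smooth vector field $\phi$ we set
\begin{equation}\label{A}
A\phi=\mu'(\rho)\nabla\dive\phi+b\,(\dive\phi)\,v+\sum_i v_i\nabla\phi_i .
\end{equation}
Since $\rho\mu'(\rho)=(1+b)\mu(\rho)$, the product rule gives
\begin{equation}\label{Adiv}
\rho A\phi=\sum_i\partial_i\big(\mu(\rho)\nabla\phi_i\big)+b\nabla\big(\mu(\rho)\dive\phi\big).
\end{equation}
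Integrating by parts, we see that $A$ is symmetric: for smooth $\phi$ and $\varphi$,
\begin{equation}\label{sym}
\int_{\T}\rho\,\varphi\cdot A\phi\,dx
=-\int_{\T}\mu(\rho)\Big(\sum_{i,j}\partial_i\varphi_j\,\partial_j\phi_i+b\dive\varphi\dive\phi\Big)dx
=\int_{\T}\rho\,\phi\cdot A\varphi\,dx.
\end{equation}

By \eqref{Adiv}, the capillary terms called $\dive S_1$ and $\dive S_2$ in \cite{CL} are $\rho Av$ and $\rho Au$. Take $\nu=0$ and $\xi=1/\epsilon$, replace $\partial_t$ by $\epsilon\partial_t$, and write $u=\epsilon w$. The augmented system of \cite{BCNV,BGL,CL} becomes
\begin{equation}\label{scaled}
\left\{\begin{aligned}
&\partial_t\rho+\dive(\rho w)=0\\
&\epsilon^2\big(\partial_t(\rho w)+\dive(\rho w\otimes w)\big)+\nabla p(\rho)=\rho Av-\rho w\\
&\partial_t(\rho v)+\dive(\rho v\otimes w)=-\rho Aw,
\end{aligned}\right.
\end{equation}
and its formal limit is obtained by putting $\epsilon=0$.

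Accordingly, let $\bar\rho\geq\delta>0$ be a smooth solution of \eqref{gf} on $[0,T]\times\T$, with drift velocity $\bar v$ and operator $\bar A$. Define
\begin{equation}\label{barw}
\bar w=-\nabla\Big(h'(\bar\rho)-k(\bar\rho)\Delta\bar\rho-\frac12k'(\bar\rho)|\nabla\bar\rho|^2\Big),\qquad \bar u=\epsilon\bar w .
\end{equation}
The fields $\bar v$ and $\bar w$ do not depend on $\epsilon$, and they satisfy
\begin{equation}\label{limit}
\partial_t\bar\rho+\dive(\bar\rho\bar w)=0,\qquad
\nabla h'(\bar\rho)=\bar A\bar v-\bar w,\qquad
\partial_t\bar v+(\bar w\cdot\nabla)\bar v=-\bar A\bar w .
\end{equation}
The first equation is \eqref{gf}. For the others, note that $\nabla\mu'(\bar\rho)=b\bar v$ and that $\bar v=\nabla G(\bar\rho)$ with $G'(\rho)=\mu'(\rho)/\rho$. Hence \eqref{A} yields
\[
\bar A\phi+(\phi\cdot\nabla)\bar v=\nabla\big(\mu'(\bar\rho)\dive\phi+\bar v\cdot\phi\big)=\nabla\big(G'(\bar\rho)\dive(\bar\rho\phi)\big).
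\]
For $\phi=\bar w$ the right-hand side is $-\partial_t\bar v$, which is the third equation. For $\phi=\bar v$ we find the Bohm identity
\[
\bar A\bar v=\nabla\Big(G'(\bar\rho)\Delta\mu(\bar\rho)-\frac12|\bar v|^2\Big)=\nabla\Big(k(\bar\rho)\Delta\bar\rho+\frac12k'(\bar\rho)|\nabla\bar\rho|^2\Big),
\]
which is the second.

\section{Relative entropy inequality for the Euler--Korteweg model}\label{sec:relen}
The energy density and the material derivative associated with \eqref{scaled} are
\[
\eta=\frac{\epsilon^2}{2}\rho|w|^2+\frac12\rho|v|^2+h(\rho),\qquad \Dt=\partial_t+w\cdot\nabla .
\]
From now on $\int$ is the integral over $\T$, $\iint$ is the integral over $(0,t)\times\T$, and $[f]_0^t=f(t)-f(0)$. We put $w=v=0$ where $\rho=0$.

\begin{definition}\label{ws}
Let $\rho\geq0$, $m=\epsilon\rho w$, $J=\rho v=\nabla\mu(\rho)$ and $\eta$ belong to $C([0,T];L^1(\T))$, and let $\int\rho\leq M$. We call $(\rho,m,J)$ a \emph{dissipative weak solution} of \eqref{scaled} with finite mass and energy if, for every $t\in[0,T]$, every smooth function $\psi$ and all smooth vector fields $\phi,\varphi$,
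\begin{align}
\Big[\int\rho\psi\Big]_0^t&=\iint\rho\,\Dt\psi,\label{w1}\\
\Big[\int\epsilon^2\rho w\cdot\phi\Big]_0^t&=\iint\big(\epsilon^2\rho w\cdot\Dt\phi+p(\rho)\dive\phi+\rho v\cdot A\phi-\rho w\cdot\phi\big),\label{w2}\\
\Big[\int\rho v\cdot\varphi\Big]_0^t&=\iint\big(\rho v\cdot\Dt\varphi-\rho w\cdot A\varphi\big),\label{w3}\\
\Big[\int\eta\Big]_0^t&\leq-\iint\rho|w|^2.\label{w4}
\end{align}
\end{definition}

Since $\mu(\rho)+\rho\mu'(\rho)^2\leq C(1+\rho^\gamma)$, we have $\mu(\rho(t))\in W^{1,1}(\T)$, and $\sqrt\rho\,w$, $\sqrt\rho\,v$, $\sqrt\rho\,A\phi$ lie in $L^\infty(0,T;L^2(\T))$. Thus all the integrals above and below converge, also in the presence of vacuum.

The dissipative and the conservative solutions of \cite[Definition 3.1]{CL} satisfy Definition \ref{ws}. Indeed, with $\lambda=2b\mu$, the capillary integrands written there are
\[
\Big(\mu(\rho)+\frac12\lambda(\rho)\Big)z\cdot\nabla\dive\phi+\frac12\,z\cdot\nabla\lambda(\rho)\dive\phi+\nabla\mu(\rho)\cdot(z\cdot\nabla)\phi=\rho z\cdot A\phi,
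\]
for $z=v$ and $z=u$. The integrated form \eqref{w1}--\eqref{w4} follows, as in \cite{CL}, from continuity in time and cutoffs converging to the indicator function of $[0,t)$.

\begin{theorem}\label{thm:relen}
Let $(\rho,m,J)$ be as in Definition \ref{ws} and let $\bar\rho$ be a smooth positive solution of \eqref{gf}. Set $W=w-\bar w$ and $V=v-\bar v$. Then the functional \eqref{Psi} satisfies, for $t\in[0,T]$,
\begin{equation}\label{relen}
\Psi(t)+\iint\rho|W|^2\leq\Psi(0)+\iint R,
\end{equation}
where
\[
R=\rho W\cdot\big((A-\bar A)\bar v-\epsilon^2\Dt\bar w\big)-\rho V\cdot\big((A-\bar A)\bar w+(W\cdot\nabla)\bar v\big)-p(\rho|\bar\rho)\dive\bar w .
\]
\end{theorem}

\begin{proof}
Expanding the squares in \eqref{Psi}, we have
\[
\Psi=\int\big(\eta+\rho\psi-\epsilon^2\rho w\cdot\bar w-\rho v\cdot\bar v+p(\bar\rho)\big),\qquad
\psi=\frac{\epsilon^2}{2}|\bar w|^2+\frac12|\bar v|^2-h'(\bar\rho).
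\]
Add \eqref{w4} and \eqref{w1} with this $\psi$, and subtract \eqref{w2} with $\phi=\bar w$ and \eqref{w3} with $\varphi=\bar v$. This gives
\begin{equation}\label{sum}
\begin{aligned}
[\Psi]_0^t\leq&-\iint\big(\rho W\cdot(w+\epsilon^2\Dt\bar w)+\rho V\cdot\Dt\bar v\big)
+\iint\rho\,\big(w\cdot A\bar v-v\cdot A\bar w\big)\\
&+\iint\big(\partial_tp(\bar\rho)-\rho\,\Dt h'(\bar\rho)-p(\rho)\dive\bar w\big).
\end{aligned}
\end{equation}
By \eqref{sym}, $\int\rho\,\bar w\cdot A\bar v=\int\rho\,\bar v\cdot A\bar w$. So we may replace $w,v$ by $W,V$ in the second integral. The continuity equation for $\bar\rho$ gives
\begin{align*}
\partial_tp(\bar\rho)+\dive(p(\bar\rho)\bar w)&=\big(p(\bar\rho)-\bar\rho p'(\bar\rho)\big)\dive\bar w,\\
\Dt h'(\bar\rho)&=W\cdot\nabla h'(\bar\rho)-p'(\bar\rho)\dive\bar w,
\end{align*}
so the third integral equals $-\iint\big(\rho W\cdot\nabla h'(\bar\rho)+p(\rho|\bar\rho)\dive\bar w\big)$. Therefore
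\[
[\Psi]_0^t\leq\iint\Big(\rho W\cdot\big(A\bar v-\nabla h'(\bar\rho)-w-\epsilon^2\Dt\bar w\big)-\rho V\cdot\big(A\bar w+\Dt\bar v\big)-p(\rho|\bar\rho)\dive\bar w\Big).
\]
By the last two equations in \eqref{limit},
\[
A\bar v-\nabla h'(\bar\rho)-w=(A-\bar A)\bar v-W,\qquad A\bar w+\Dt\bar v=(A-\bar A)\bar w+(W\cdot\nabla)\bar v,
\]
and \eqref{relen} follows.
\end{proof}

\section{Stability estimate and convergence to the gradient flow}\label{sec:stab}
It remains to bound $R$. We write $\|f\|_\rho^2=\int\rho|f|^2$, so that
\begin{equation}\label{Psinorm}
\Psi=\frac{\epsilon^2}{2}\|W\|_\rho^2+\frac12\|V\|_\rho^2+\int h(\rho|\bar\rho).
\end{equation}
The letter $C$ denotes constants depending only on $n$, $\gamma$, $s$, $T$, $M$, $\delta$ and on bounds for $\bar\rho$ and its derivatives. The next lemma is the Lipschitz bound announced in the Introduction.

\begin{lemma}\label{lem:lip}
For every smooth vector field $\phi$ we have $\|(A-\bar A)\phi\|_\rho\leq C\|\phi\|_{C^2(\T)}\sqrt\Psi$.
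\end{lemma}

\begin{proof}
The expression \eqref{A} is linear in $(\mu'(\rho),v)$, hence
\[
|(A-\bar A)\phi|\leq C\|\phi\|_{C^2(\T)}\big(|\mu'(\rho)-\mu'(\bar\rho)|+|V|\big).
\]
In view of \eqref{Psinorm}, it suffices to show that
\begin{equation}\label{pointwise}
\rho|\mu'(\rho)-\mu'(\bar\rho)|^2\leq C\,h(\rho|\bar\rho).
\end{equation}
By homogeneity, for $r=\rho/\bar\rho\neq1$,
\[
\frac{\rho|\mu'(\rho)-\mu'(\bar\rho)|^2}{h(\rho|\bar\rho)}=(1+b)^2\bar\rho^{\,s+2-\gamma}q(r),\qquad q(r)=\frac{r(r^b-1)^2}{h(r|1)}.
\]
On $[0,\infty)$ the denominator of $q$ vanishes only at $r=1$, where $q$ has the limit $2b^2/\gamma$. So $q$ extends continuously to $[0,\infty)$. At infinity $q(r)=O(r^{s+2-\gamma})=O(1)$. Thus $q$ is bounded, which proves \eqref{pointwise}.
\end{proof}

We come to the main theorem, which is \cite[Theorem 4.2]{CL}.

\begin{theorem}\label{thm:main}
Assume \eqref{laws} and $\gamma\geq s+2$, and fix $T>0$. Let $(\rho,m,J)$ be as in Definition \ref{ws}, with $M$ independent of $\epsilon$. Let $\bar\rho\geq\delta>0$ be a smooth solution of \eqref{gf}, with $\bar u$ given by \eqref{barw} and $\bar v=\nabla\mu(\bar\rho)/\bar\rho$. Then
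\[
\Psi(t)\leq C\big(\Psi(0)+\epsilon^4\big),\qquad t\in[0,T],
\]
with $C$ independent of $\epsilon>0$. In particular, $\sup_{[0,T]}\Psi\to0$ as $\epsilon\to0$ whenever $\Psi(0)\to0$.
\end{theorem}

\begin{proof}
We have $p(\rho|\bar\rho)=(\gamma-1)h(\rho|\bar\rho)$. Also $|\Dt\bar w|\leq C(1+|W|)$, so the mass bound gives $\|\Dt\bar w\|_\rho\leq C(1+\|W\|_\rho)$. By the Cauchy--Schwarz inequality and Lemma \ref{lem:lip}, and then by \eqref{Psinorm} and Young's inequality,
\begin{equation}\label{Rbound}
\begin{aligned}
\int R&\leq C\|W\|_\rho\big(\sqrt\Psi+\epsilon^2+\epsilon^2\|W\|_\rho\big)+C\|V\|_\rho\big(\sqrt\Psi+\|W\|_\rho\big)+C\Psi\\
&\leq C\|W\|_\rho\big(\sqrt\Psi+\epsilon^2\big)+C\Psi\\
&\leq\|W\|_\rho^2+C(\Psi+\epsilon^4).
\end{aligned}
\end{equation}
Inserting this in \eqref{relen} we obtain $\Psi(t)\leq\Psi(0)+C\epsilon^4+C\int_0^t\Psi\,d\tau$. Since $\Psi$ is continuous, Gronwall's lemma completes the proof.
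\end{proof}

\section{The Navier--Stokes--Korteweg model in the high friction regime}\label{sec:NSK}
For $\nu>0$, the right-hand side of the second equation in \eqref{scaled} contains the additional term $\nu\epsilon\big(2\dive(\mu_L(\rho)Dw)+\nabla(\lambda_L(\rho)\dive w)\big)$. The limit equations \eqref{limit} are therefore unchanged. The viscous term is described by the symmetric bilinear form
\[
B(\phi,\varphi)=2\mu_L(\rho)D\phi:D\varphi+\lambda_L(\rho)\dive\phi\dive\varphi .
\]
By \eqref{lame} and $|D\phi|^2\geq(\dive\phi)^2/n$, we have $B(\phi,\phi)\geq0$ pointwise. As in Section \ref{sec:relen}, we state the notion of solution of \cite[Definition 5.1]{CL} in the integrated form in which it is used there.

\begin{definition}\label{wsNS}
A dissipative weak solution of the scaled Navier--Stokes--Korteweg system is a triple $(\rho,m,J)$ as in Definition \ref{ws}, with the following changes. The functions $\mu_L(\rho)Dw$ and $\lambda_L(\rho)\dive w$ are integrable on $(0,T)\times\T$. The terms $-\nu\epsilon\iint B(w,\phi)$ and $-\nu\epsilon\iint B(w,w)$ are added to the right-hand sides of \eqref{w2} and \eqref{w4}, respectively.
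\end{definition}

The following statement is \cite[Theorem 5.3]{CL}.

\begin{theorem}\label{thm:NSK}
In the setting of Theorem \ref{thm:main}, let $(\rho,m,J)$ be instead as in Definition \ref{wsNS}. Assume \eqref{lame} and
\begin{equation}\label{lamebound}
\|\mu_L(\rho)\|_{L^\infty(0,T;L^1(\T))},\ \|\lambda_L(\rho)\|_{L^\infty(0,T;L^1(\T))}\leq\tilde E,
\end{equation}
with $\tilde E$ independent of $\epsilon$. Then
\[
\Psi(t)\leq C\big(\Psi(0)+\epsilon^4+\nu\epsilon\big),\qquad t\in[0,T],
\]
where $C$ now depends also on $\tilde E$, but not on $\epsilon$ or $\nu$. In particular, $\sup_{[0,T]}\Psi\to0$ as $\epsilon\to0$ whenever $\Psi(0)\to0$.
\end{theorem}

\begin{proof}
The only change in \eqref{sum}, and hence in \eqref{relen}, is the extra term $\nu\epsilon\iint\big(B(w,\bar w)-B(w,w)\big)$ on the right. Pointwise,
\[
B(w,\bar w)-B(w,w)=\tfrac14B(\bar w,\bar w)-B\big(w-\tfrac12\bar w,w-\tfrac12\bar w\big)\leq\tfrac14B(\bar w,\bar w).
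\]
By \eqref{lamebound}, the extra term is thus at most $C\nu\epsilon$. We conclude with \eqref{Rbound} and Gronwall's lemma.
\end{proof}

The results of \cite{CL} are now proved. The remark below is an extension of them.

\begin{remark}\label{rem:range}
Theorems \ref{thm:main} and \ref{thm:NSK} hold for all $\gamma>1$ and $s\geq-1$, without the condition $\gamma\geq s+2$ imposed for this limit in \cite{CL,CG}. Here the relation $J=\nabla\mu(\rho)$ is understood to include $\mu(\rho(t))\in L^1(\T)$. It is enough to prove the integrated version of \eqref{pointwise},
\begin{equation}\label{integrated}
\|\mu'(\rho)-\mu'(\bar\rho)\|_\rho^2\leq C\Psi .
\end{equation}
Indeed, \eqref{integrated} gives both Lemma \ref{lem:lip} and $\sqrt\rho\,A\phi\in L^\infty(0,T;L^2(\T))$, and the condition was used for nothing else.

Fix $t$, and put $K=2\max\{\sup\bar\rho,\,M/|\T|\}$ and $\Omega=\{\rho>K\}$. Outside $\Omega$ we have $r\leq K/\delta$, so \eqref{pointwise} still holds there by continuity of $q$. On $\Omega$ we have $r\geq2$, and therefore $\rho\leq Ch(\rho|\bar\rho)$. The function $g=(\rho^{b+1/2}-K^{b+1/2})_+$ is a Lipschitz, piecewise $C^1$ function of $\mu(\rho)\in W^{1,1}(\T)$, and the chain rule gives
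\[
\nabla g=\frac{2b+1}{2b+2}\sqrt\rho\,v\,\mathbf 1_\Omega\in L^2(\T).
\]
Since $|\Omega|\leq M/K\leq|\T|/2$, the function $g$ vanishes on at least half of the torus, and Poincar\'e's inequality yields $\int g^2\leq C\int|\nabla g|^2$. Consequently
\begin{align*}
\int_\Omega\rho|\mu'(\rho)-\mu'(\bar\rho)|^2&\leq C\int_\Omega\rho^{2b+1}\leq C\int_\Omega(g^2+\rho)\\
&\leq C\int_\Omega\rho\,(|v|^2+1)\leq C\int_\Omega\rho\,(|V|^2+1)\leq C\Psi,
\end{align*}
which proves \eqref{integrated}.
\end{remark}

\end{document}
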